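# A counting proof that proportional committee rules are manipulable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peters proved that no approval-based committee rule is proportional, strategyproof and weakly efficient. His proof combines a base case found by a SAT solver with three induction steps. We give a short counting proof that treats all parameter values at once. It does not use weak efficiency, so it also shows that this axiom can be removed from the theorem.

## 1. The theorem

We use the definitions of Peters [1]. There are $n\ge 1$ voters, a set $C$ of $m$ candidates, and $k$ seats. A *ballot* is a nonempty proper subset of $C$. A *profile* $P$ assigns a ballot $P(v)$ to each voter $v$. It is a *party-list profile* if any two of its ballots are equal or disjoint. A *committee rule* $f$ assigns to each profile a set $f(P)\subseteq C$ of exactly $k$ candidates.

- **Proportionality.** If $P$ is a party-list profile in which at least $n/k$ voters cast the ballot $\{c\}$, then $c\in f(P)$.
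- **Strategyproofness.** If $P'$ differs from $P$ only in the ballot of voter $v$, and $P'(v)\subset P(v)$, then we do not have $f(P')\cap P(v)\supsetneq f(P)\cap P(v)$.

**Theorem.** *Let $k\ge 3$, let $k$ divide $n$, and let $m\ge k+1$. Then no committee rule is both proportional and strategyproof.*

### Previous results

Peters [1, Theorem 5.1] proved this for rules that also satisfy *weak efficiency*: if at least $k$ candidates are approved by someone, then no candidate approved by nobody is elected. His proof has five parts:

- a lemma extending proportionality beyond party-list profiles when $m=k+1$;
- the base case $(k,n,m)=(3,3,4)$, a chain of deductions through fourteen profiles, found by computer and simplified by hand;
- three induction steps, one each for $n$, $m$ and $k$.

To my knowledge, this is the simplest proof previously available. The conference version of [1] claimed the theorem without weak efficiency. Kluiving, de Vries and Vrijbergen found a gap in the induction on $m$, and the axiom was added to repair it (see the version notes in [1]). The survey [4] also lists the axiom.

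Two related impossibility theorems likewise rely on SAT solving. Kluiving et al. [2] treat rules that may return tied committees, assuming Pareto efficiency. Delemazure et al. [3] treat party-approval elections. Their result yields an impossibility for committee rules without an efficiency axiom. However, it requires anonymity, stronger forms of both axioms above, and that $2k$ divide $n$, and its computer proof uses 635 profiles.

### What is new

The proof below consists of one immediate consequence of strategyproofness and a count. It needs no computer-generated base case, no reduction of $n$, $m$ or $k$, and no outside result. It proves Peters' theorem for his full range of parameters, and it does so without weak efficiency. This establishes the statement originally claimed in 2018.

## 2. The proof

Suppose that $f$ is proportional and strategyproof.

**Lemma.** *Let $A$ be a ballot. Suppose that $P'$ arises from $P$ when some voters, whose ballots are subsets of $A$, switch to $A$.*

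*(a) If $f(P)$ contains all of $A$, then so does $f(P')$.*

*(b) If $f(P)$ contains at least one member of $A$, then so does $f(P')$.*

*Proof.* The voters can switch one at a time, so we may assume that only one voter $v$ switches. If (a) or (b) fails, then $f(P)\cap A\supsetneq f(P')\cap A$. So at $P'$, where her ballot is $A$, voter $v$ gains by reporting the subset $P(v)$. This contradicts strategyproofness. ∎

*Proof of the theorem.* Split the voters into $k$ blocks of size $n/k$. Write $(A_1,\dots,A_k)$ for the profile in which every voter of block $i$ casts $A_i$, and omit braces and commas within ballots.

A *labelling* is a sequence $(c_1,\dots,c_k,x)$ of $k+1$ distinct candidates. Labellings exist because $m\ge k+1$. Each labelling determines $k$ party-list profiles
$$P_i=(c_1,\ \dots,\ c_{i-1},\ c_ix,\ c_{i+1},\ \dots,\ c_k),\qquad i=1,\dots,k.$$
Let $S_i$ be the set of labellings for which $x\in f(P_i)$.

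**Step 1. Each $S_i$ contains at least half of all labellings.**

Fix a labelling. By proportionality, $c_i$ is elected at the profile $(c_1,\dots,c_k)$. By Lemma (b), $f(P_i)$ therefore contains $c_i$ or $x$. Exchanging $c_i$ and $x$ gives a second labelling with the same profile $P_i$, so at least one of the two labellings lies in $S_i$. This exchange partitions all labellings into pairs, which proves the claim.

**Step 2. The sets $S_1,\dots,S_k$ are pairwise disjoint.**

Suppose that a labelling lies in two of them, say $S_1$ and $S_2$ after renumbering the blocks. Consider the profiles
$$
\begin{aligned}
P_1&=(c_1x,\ c_2,\ c_3,\dots,c_k),\\
P_2&=(c_1,\ c_2x,\ c_3,\dots,c_k),\\
Q&=(c_1x,\ c_2x,\ c_3,\dots,c_k),\\
R&=(c_1c_2x,\ c_1c_2x,\ c_3,\dots,c_k).
\end{aligned}
$$
Here $c_1c_2x$ is a valid ballot because $m\ge4$.

The committee $f(P_2)$ contains $x$ by assumption and $c_1$ by proportionality. Applying Lemma (a) from $P_2$ to $Q$ gives $c_1,x\in f(Q)$. The same argument from $P_1$ gives $c_2,x\in f(Q)$. Applying Lemma (a) from $Q$ to $R$ now gives $c_1,c_2,x\in f(R)$. But $R$ is a party-list profile, so proportionality also gives $c_3,\dots,c_k\in f(R)$. Thus $f(R)$ has at least $k+1$ members, which is impossible.

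**Conclusion.** A nonempty finite set cannot have three disjoint subsets that each contain at least half of its elements. Since $k\ge3$, Steps 1 and 2 give a contradiction. ∎

## 3. Remarks

**Domain.** Peters restricts rules to profiles in which at least $k$ candidates are approved. Our proof respects this restriction. The candidates $c_1,\dots,c_k$ are approved in every profile we use, including the intermediate profiles in the applications of the lemma. We assume neither anonymity nor neutrality: Step 1 compares two labellings of the *same* profile.

**Relation to Peters' proof.** Using blocks of identical voters and changing their ballots one at a time are devices from [1, Lemmas 5.2 and 5.4]. Linking two party-list profiles through a profile like $Q$ is the move repeated in his base case. Two further ideas make the proof short.

1. Counting over labellings replaces the chain of fourteen profiles. It also shows where the hypothesis $k\ge 3$ comes from: the axioms force $k/2\le 1$.
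2. Merging two blocks into one party, in the passage from $Q$ to $R$, leads back to a party-list profile. So proportionality never has to be extended to other profiles. Neither this step nor our lemma needs $m=k+1$, and the reduction to that case was Peters' only use of weak efficiency.

**Other numbers of voters.** The proof uses proportionality and the sizes of the blocks only through the following property:

> $(*)$ If $(A_1,\dots,A_k)$ is a party-list profile and $A_i=\{c\}$, then $c$ is elected.

It therefore applies to any partition of the voters into $k$ nonempty blocks for which $(*)$ holds. This gives two variants with no further work.

**Corollary.** *Let $k\ge3$ and $m\ge k+1$.*

1. *If $n\ge k^2$, no strategyproof rule elects $c$ at every party-list profile in which more than $n/(k+1)$ voters cast $\{c\}$, for all $c\in C$.*
2. *If $n\ge k$, no strategyproof rule elects a member of each ballot cast at every party-list profile with at most $k$ distinct ballots.*

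*Proof.* For (1), write $n=qk+r$ with $0\le r<k$. Then $r<k\le q$, so $q>n/(k+1)$. Hence $(*)$ holds for any partition into $k$ blocks of size at least $q$. For (2), $(*)$ holds for any partition into $k$ nonempty blocks. ∎

Part (1) strengthens Peters' result for the Droop quota [1, Proposition 5.7]. That result assumes weak efficiency, and its party-list version assumes $m\ge k+2$. The condition in part (2) is Lackner and Skowron's *disjoint diversity*. Peters [1, Section 3.2] notes the corresponding impossibility for weakly efficient rules when $k$ divides $n$.
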